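# The long-run capital distribution and diversity of competing Brownian particles with splits and mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equity markets of competing Brownian particles in which companies split, merge, list and delist. Growth rates, volatilities and event rates may all depend on rank, and the number of companies fluctuates and grows. Under a bistability condition on the event rates alone, we prove that the capital distribution converges almost surely, as time goes to infinity, to a deterministic profile with a Pareto tail. We compute the growth rates of the total capitalization and of the largest company. This gives a phase transition: either the largest market weight decays exponentially, or it keeps returning arbitrarily close to one. The threshold is not in general the one suggested by the Pareto exponent. The model admits no arbitrage. When all expected returns are equal, the market portfolio can be beaten by an unbounded factor in the concentrated phase, but not in the diverse phase.

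## 1. Introduction

Stochastic Portfolio Theory [12] starts from two observations about large equity markets. The first is that the *capital distribution*, the list of market weights in decreasing order, keeps nearly the same shape for decades. The second is *diversity*: no company comes close to owning the whole market. The theory asks which mechanisms produce these features, and whether an investor can profit from them.

Much is known when the list of companies is fixed. In models of *competing Brownian particles* [3], the drift and variance of each log-capitalization depend on its rank. These models are stable when small companies grow faster than large ones, but they are not diverse. If diversity is enforced through the drifts and volatility is nondegenerate, there is arbitrage relative to the market [13]. For many companies, Chatterjee and Pal [8] found a transition between spread-out and concentrated market weights. Jourdain and Reygner [16] studied this transition in a mean-field limit.

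Strong and Fouque [20] and Karatzas and Sarantsev [17] let companies split and merge. In their models a regulator breaks up any company whose weight reaches a threshold. Diversity then holds by construction, and they prove that it creates no arbitrage. This leaves open what happens in the long run. Does a market with a changing list of companies settle on a capital distribution? And when does it need a regulator to stay diverse?

The closest work on these questions is by Baker and Smyth [2]. Their companies enter and exit at rank-dependent rates. On bounded time intervals, as the initial number of companies tends to infinity, they obtain a reaction-diffusion equation. In CRSP data they find that its reaction term is *bistable*, with one exceptional decade. They prove that the equation has a unique traveling wave, and that the wave attracts when the drift and volatility are constant. They then locate the diverse phase by the tail exponent of the wave.

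These long-run results concern the limiting equation. That equation does not see the largest company, which is what diversity is about. It also does not contain splits and mergers, which conserve capital and make the equation nonlocal.

Here we follow a single market for all time, starting from any finite configuration. We allow splits, mergers, listings and delistings, and arbitrary smooth rank-dependent drifts and volatilities. For growing markets with bistable turnover we answer both questions, apart from one critical parameter value.

Several ideas in the proofs come from elsewhere. The barriers and the sliding argument follow Fife and McLeod [14], Chen [9], and Berestycki and Hamel [5]. The use of the unstable intermediate state is related to [9, 11]. The behavior of the largest companies is a form of the freezing transition of Derrida and Spohn [10]; see also Biggins [7]. Wave selection for rank-based branching systems, mainly of fixed size and with monostable reaction, is studied in [6, 15, 19].

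### 1.1. Preview

We prove four results. The capital distribution converges almost surely (Theorem 2.1). Every power sum of the capitalizations has a deterministic growth rate, which we compute (Theorem 2.2). One exponent $p_*$ decides whether the market is diverse in the long run (Theorem 2.3). With equal expected returns, the same exponent decides whether the market can be beaten (Theorem 2.4).

Section 2 describes the model and states these results. Section 3 gives the formal construction, and Section 4 the proofs. The Appendix contains the comparison lemmas for the limiting equation.

## 2. Informal construction and main results

### 2.1. Description of the model

At time $t$ there are $N(t)\ge1$ companies. They have capitalizations $X_i(t)=e^{Y_i(t)}$ and market weights $\mu_i=X_i/\sum_jX_j$. The subscript $(k)$ denotes the $k$th largest value.

Coefficients are functions of the *relative rank* $u\in[0,1]$, where $u=0$ is the top of the market. Between events, the log-capitalization at relative rank $u$ has drift $g(u)$ and volatility $\sigma(u)$. There are four kinds of event.

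1. At rate $\beta(u)$, the company at relative rank $u$ *splits* in proportions $\xi$ and $1-\xi$. Each split uses an independent copy of a given random variable $\xi$.
2. At rate $m(u,u')/N$, the companies at relative ranks $u$ and $u'$ *merge*, and their capitalizations are added.
3. At rate $\lambda(u)$, a new company is *listed* with the capitalization of the company at relative rank $u$.
4. At rate $\gamma(u)$, the company at relative rank $u$ is *delisted*, unless it is the only one.

There is no regulator. Up to the discretization of ranks and the protection of the last company, the case $\beta=m=0$ is the model of [2].

### 2.2. Portfolios and wealth processes

A *portfolio* is a bounded, progressively measurable family of weights $\pi_i(t)$, $i\le N(t)$. It is *fully invested* if the weights sum to one. Its wealth starts at $V^\pi(0)=1$ and satisfies
$$dV^\pi/V^\pi=\sum_i\pi_i\,dX_i/X_i$$
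between events. Positions are carried over or settled at current prices, so wealth does not jump at events.

We write $\pi^{(p)}$ for the portfolio with weights proportional to $X_i^p$. Thus $\pi^{(0)}$ is equally weighted, and $\pi^{(1)}=\mu$ is the market portfolio. A portfolio $\pi$ is an *arbitrage relative to* $\pi'$ on $[0,T]$ if $V^\pi(T)\ge V^{\pi'}(T)$ almost surely, with strict inequality having positive probability.

### 2.3. Main results

Put $a=\sigma^2/2$, and define
$$r=\int_0^1(\beta+\lambda-\gamma)-\frac12\iint_{[0,1]^2}m,$$
$$f(u)=\int_0^u(\beta+\lambda-\gamma)-\frac12\iint_{[0,u]^2}m-ru .$$
The number $r$ is the growth rate of the number of companies. If a fraction $u$ of the companies were far ahead of the rest, this fraction would change at rate $f(u)$. Note that $f(0)=f(1)=0$.

**Assumption 1.** The functions $g,\sigma,\beta,\lambda,\gamma,m$ are $C^2$. Moreover $\sigma>0$, the four rates are nonnegative, $m$ is symmetric, and $\xi\in[\varepsilon_0,1-\varepsilon_0]$ for some $\varepsilon_0\in(0,1/2]$.

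**Assumption 2.** $r>0$.

**Assumption 3 (bistability).** The function $f$ has exactly one zero $u_0$ in $(0,1)$, and
$$f'(0)<0,\qquad f'(u_0)>0,\qquad f'(1)<0.$$

These assumptions are in force throughout. Assumptions 2 and 3 place no condition on $g$ or $\sigma$.

For an example with splits and uniform mergers only, take $m$ constant and $\beta(u)=\beta_0+6\beta_1u(1-u)$, with $2\beta_1>m$. Then $f(u)=u(1-u)\big(m/2+\beta_1(2u-1)\big)$, and both assumptions hold.

Let $z(t)$ be the median log-capitalization, and let
$$U_t(x)=\#\{i:Y_i(t)>x\}/N(t).$$

**Theorem 2.1.** *There are a number $c$ and a strictly decreasing $C^2$ function $\varphi$, with $\varphi(-\infty)=1$, $\varphi(0)=1/2$ and $\varphi(\infty)=0$, such that from every initial configuration, almost surely,*
$$\frac{z(t)}t\to c,\qquad \sup_x\big|U_t(z(t)+x)-\varphi(x)\big|\to0\qquad(t\to\infty).$$
*Up to translation, $\varphi(x-ct)$ is the only traveling wave of equation (3.2) below that decreases from $1$ to $0$.*

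The top of the market is governed by the strictly convex function
$$\kappa(p)=a(0)p^2+g(0)p+\lambda(0)-\gamma(0)+\beta(0)\big(\mathbf E[\xi^p+(1-\xi)^p]-1\big),\qquad p\ge0.$$
Since $\kappa(0)-r=f'(0)<0$, there is a unique $\alpha>0$ with $\kappa(\alpha)=r+c\alpha$. Define
$$\Lambda(p)=\max\{r+cp,\ \kappa(p)\},\qquad p_*=\min\{p\ge\alpha:\ p\kappa'(p)\ge\kappa(p)\},\qquad v_*=\frac{\Lambda(p_*)}{p_*}.$$
The function $p\kappa'(p)-\kappa(p)$ is strictly increasing. Hence $\Lambda(p)/p$ decreases strictly on $(0,p_*]$ and increases strictly afterwards.

Write $Z_p=\sum_iX_i^p$.

**Theorem 2.2.** *We have $x^{-1}\log\varphi(x)\to-\alpha$ as $x\to\infty$. Almost surely $Y_{(1)}(t)/t\to v_*$, and for each $p>0$*
$$\frac1t\log Z_p(t)\to F(p):=\begin{cases}\Lambda(p),&p\le p_*,\\ p\,v_*,&p\ge p_*.\end{cases}$$

**Theorem 2.3.** *The following statements hold almost surely.*

*(a) If $p_*>1$, then $t^{-1}\log\mu_{(1)}(t)\to v_*-\Lambda(1)<0$.*

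*(b) If $p_*<1$, then $\limsup_{t\to\infty}\mu_{(1)}(t)=1$ and $\int_0^\infty\sum_i\mu_i^2\,dt=\infty$. If also $\lambda(0)=\gamma(0)=0$, then*
$$\frac1t\int_0^t\sum_i\mu_i^2\,ds\to\frac{\kappa(1)-v_*}{a(0)}>0 .$$

*(c) For $u\in(0,1)$, the share $\sum_{k\le uN(t)}\mu_{(k)}(t)$ converges to $\int_0^ue^{\varphi^{-1}}\big/\int_0^1e^{\varphi^{-1}}$ if $\alpha>1$, and to $1$ if $\alpha<1$.*

**Remark 1.** Let $H=-\mathbf E[\xi\log\xi+(1-\xi)\log(1-\xi)]$ be the entropy of a split. Then $p_*>1$ exactly when at least one of
$$g(0)+a(0)+\lambda(0)-\gamma(0)<r+c,\qquad a(0)<\beta(0)H+\lambda(0)-\gamma(0)$$
holds. We have $p_*<1$ exactly when both inequalities are strictly reversed.

The first inequality is $\alpha>1$: the bulk of the market outgrows the top. The second says that the top companies multiply faster than volatility concentrates them.

If $p_*>1$, any regulatory threshold is exceeded only during a bounded set of times. If $p_*<1$, every threshold below one is exceeded at arbitrarily late times.

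**Theorem 2.4.** *(a) There is no relative arbitrage on any finite horizon.*

*(b) Almost surely, for $0\le p<\alpha$,*
$$\frac1t\log V^{\pi^{(p)}}(t)\to\frac{\int_0^1(g+a)\,e^{p\varphi^{-1}}}{\int_0^1e^{p\varphi^{-1}}}.$$
*For $\alpha<p<p_*$ the limit is $g(0)+a(0)$.*

*(c) Suppose the expected return $g+a$ is constant. If $p_*>1$, every fully invested portfolio $\pi$ satisfies $\sup_tV^\pi(t)/V^\mu(t)<\infty$ almost surely. If $p_*<1$, then $V^{\pi^{(0)}}(t)/V^\mu(t)\to\infty$ almost surely.*

**Remark 2.** Let $g$ and $\sigma$ be constant, let $\beta=\gamma=m=0$, and let $\lambda(u)=\lambda_0+6\lambda_1u(1-u)$ with $\lambda_1>0$. Substitution in (3.2) gives
$$c=g,\qquad\varphi(x)=\frac1{1+e^{\alpha x}},\qquad\alpha=\frac{\sqrt{2\lambda_1}}{\sigma},\qquad p_*=\frac{\sqrt{2\max(\lambda_0,\lambda_1)}}{\sigma}.$$
So the three regimes $\alpha>1$, $\alpha<1<p_*$ and $p_*<1$ all occur. In the middle regime the Pareto law has infinite mean, yet the largest weight decays exponentially. Hence the tail of the wave does not determine diversity.

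## 3. Formal construction

### 3.1. Notation

The letter $C$ denotes constants that depend only on the coefficients and, where relevant, on $p$. Put $\xi_1=\xi$, $\xi_2=1-\xi$ and $L=\log(1/\varepsilon_0)\ge\log2$. Let $A,G,B$ be the primitives of $a,g,\beta$ that vanish at $0$. The operation $x\oplus x'=\log(e^x+e^{x'})$ is continuous on $[-\infty,\infty]^2$.

A *profile* is a nonincreasing, right-continuous function $U:\mathbb R\to[0,1]$. Its quantiles are
$$y_U(u)=\sup\{x:U(x)>u\}\in[-\infty,\infty].$$
Thus $y_U(u)>x$ if and only if $U(x)>u$. We write $y_t=y_{U_t}$ and take $z(t)=y_t(1/2)$.

### 3.2. Construction of the market

Let $I_k=[(k-1)/N,k/N)$. For a function $h$ on $[0,1]$, put $h_{Nk}=N\int_{I_k}h$. When there are $N$ companies, rank $k$ has event rates $\beta_{Nk},\lambda_{Nk},\gamma_{Nk}$, with delisting suppressed if $N=1$. Ranks $j<k$ merge at rate $m_{Njk}=N\iint_{I_j\times I_k}m\le C/N$.

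These rates depend only on $N$. We therefore first generate the list $\mathcal E$ of all event times, types, ranks and split ratios. Since $N$ is dominated by a Yule process, events do not accumulate.

Given $\mathcal E$, between consecutive events we solve
$$dY_i=\sum_{k=1}^N\mathbf 1_{\{i\text{ has rank }k\}}\big(g_{Nk}\,dt+\sqrt{2a_{Nk}}\,dW_i\big),\tag{3.1}$$
breaking ties by index. The coefficients are nondegenerate and constant on polyhedra, so (3.1) has a weak solution that is unique in law [4]. At each event time we carry out the prescribed action. The result is a strong Markov process.

### 3.3. The limiting equation

For a profile $U$, define $J[U](x)=f(U(x))+J_s[U](x)+J_m[U](x)$, where
$$J_s[U](x)=\sum_{l=1}^2\mathbf E\big[B(U(x-\log\xi_l))-B(U(x))\big],$$
$$J_m[U](x)=\frac12\iint_{[U(x),1]^2}m(u,u')\,\mathbf 1_{\{y_U(u)\oplus y_U(u')>x\}}\,du\,du' .$$
The limiting equation is
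$$\partial_tU=\partial_x^2A(U)-\partial_xG(U)+J[U(t,\cdot)].\tag{3.2}$$

A *solution* is a function $U:\mathbb R^2\to[0,1]$, nonincreasing in $x$, that satisfies (3.2) in the sense of distributions. Solutions are thus defined for all times, positive and negative. They are classical, by Lemma A.2.

A solution $V$ is a *front* if, for some function $z_V$, the value $V(t,z_V(t)+x)$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to\infty$, uniformly in $t$. We may and do choose $z_V$ so that $V(t,z_V(t))=1/2$.

## 4. Proofs

### 4.1. Overview

Because $N(t)$ grows exponentially, the market solves (3.2) more and more accurately as time passes, in every spatial window. We show that the market cannot separate into distant groups, so that its late-time limits are fronts. We then show that there is only one front. This proves the existence of the wave and Theorem 2.1 together.

The largest companies are invisible in this limit. We control them separately, by moment bounds from above and by following a moving group of companies from below.

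### 4.2. Preliminary estimates

**Lemma 4.1.** *Almost surely, $e^{-rt}N(t)$ has a limit in $(0,\infty)$, and $\max_i|Y_i(t)|=O(t)$.*

*Proof.* The process $N$ dominates a linear birth and death process with growth rate $r>0$, restarted from one individual whenever it dies out. Hence $N(t)\ge e^{rt/2}$ eventually. The drift of $\log N$ is $r+O(1/N)$, and its martingale part has variance rate $O(1/N)$. So $\log N(t)-rt$ converges.

The drift of $\sum_i(X_i+X_i^{-1})$ is at most $C$ times itself. After multiplication by $e^{-Ct}$ this sum is a nonnegative supermartingale, and so is almost surely bounded. ∎

**Proposition 4.2.** *Almost surely, the following holds. Whenever $t_n\to\infty$ and $|x_n|\le t_n^2$, the functions $(t,x)\mapsto U_{t_n+t}(x_n+x)$ have a subsequence that converges locally uniformly to a solution.*

We call such a solution a *limit centered at* $(t_n,x_n)$. By Lemma 4.1, any quantile of $U_{t_n}$ is an admissible center.

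*Proof.* Let $\theta\in C_c^\infty(\mathbb R)$ and $\Theta(y)=\int_{-\infty}^y\theta$. Put
$$\Phi_t=\int U_t\,\theta\,dx=\frac1N\sum_i\Theta(Y_i).$$
Since $A(U_t(x))=N^{-1}\sum_ka_{Nk}\mathbf 1_{\{Y_{(k)}>x\}}$, and similarly for $G$, diffusion contributes the drift $\int(A(U_t)\theta''+G(U_t)\theta')\,dx$.

An event that changes $N$ by $\varsigma=\pm1$ and $\sum_i\Theta(Y_i)$ by $\Delta$ changes $\Phi$ by $(\Delta-\varsigma\Phi)/(N+\varsigma)$. Summing over events gives the drift $\int J[U_t]\theta\,dx+O(1/N)$. The error includes the diagonal cells $I_k\times I_k$. The martingale part of $\Phi$ has variance rate $O(1/N)$. All these bounds are uniform over translates of $\theta$.

On $[n,n+1]$, stop when $N<e^{rn/2}$. By Doob's inequality, the martingale increment exceeds $e^{-rn/8}$ with probability $O(e^{-rn/4})$. Sum this over $n$ and over the integer translates of $\theta$ by at most $4n^2$. By the Borel–Cantelli lemma and Lemma 4.1, the martingale terms vanish in the limit for all these translates. This holds simultaneously for a countable dense set of $\theta$.

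Suppose first that $t_n$ and $x_n$ are integers. By the theorems of Helly and Arzelà–Ascoli, a subsequence converges in $L^1_{\rm loc}(dx)$, locally uniformly in $t$. Under such convergence of profiles, quantiles converge almost everywhere in $[-\infty,\infty]$. Moreover
$$\int J_m[U]\theta\,dx=\frac12\iint m\,\big[\Theta(y_U(u)\oplus y_U(u'))-\Theta(y_U(u)\vee y_U(u'))\big]\,du\,du' .$$
So every term passes to the limit, and the limit is a solution. It is continuous by Lemma A.2, and monotonicity then makes the convergence locally uniform. For general centers, pass to a subsequence along which the fractional parts converge. ∎

### 4.3. The proof of Theorem 2.1

**Proposition 4.3.** *Any two fronts differ by a translation in $x$. Every front has the form $\varphi(x-ct-s)$, with $\varphi'<0$.*

*Proof.* Let $U,V$ be fronts, and put $d_\tau=z_U(\tau)-z_V(\tau)$. Take the constants of Lemma A.4 to be valid for both fronts, and let $q=\min(q_*,1/4)$. There is $K_1$ such that
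$$U(\tau,x)\le V(\tau,x-d_\tau-K_1)+q\qquad\text{for all }\tau,x.$$
Apply Lemma A.4 from time $\tau\le0$, and evaluate at $(0,z_U(0))$. This bounds $d_\tau$ from below. Exchanging $U$ and $V$ bounds it from above. Letting $\tau\to-\infty$ in Lemma A.4 now gives $U\le V(\cdot,\cdot-s)$ on $\mathbb R^2$ for some $s$.

Take the smallest such $s$, and translate $V$ so that $s=0$. Put $D=V-U\ge0$.

Suppose that $\sup_xD(t_j,x)\to0$ along some sequence $t_j\to-\infty$. Lemma A.4, with $U$ and $V$ exchanged, then gives $V\le U$. So $U=V$ in this case.

Otherwise $\sup_xD(t,x)$ is bounded away from zero for $t\le-T_0$, for some $T_0\ge0$. Since $d_t$ is bounded for these times, the supremum is attained within a bounded distance of $z_V(t)$. As $D$ is Lipschitz, Lemma A.3 gives, for every $R$,
$$\inf\{D(t,x):\ t\le-T_0,\ |x-z_V(t)|\le R\}>0 .$$
Choose $R$ so that $|V_x|\le1/(2K)$ when $|x-z_V(t)|\ge R-1$. For small $h>0$ we obtain
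$$U(t,x)\le V(t,x+h)+h/(2K)\qquad(t\le-T_0,\ x\in\mathbb R).$$
Apply Lemma A.4 from a time tending to $-\infty$. It yields $U\le V(\cdot,\cdot+h/2)$, which contradicts the minimality of $s$. Hence $U=V$.

Now apply this to a front $U$ and its time shift $U(\tau+\cdot,\cdot)$. Fronts are strictly decreasing in $x$ by (A.2). So $z_U(t+\tau)-z_U(t)$ does not depend on $t$. As a function of $\tau$ it is additive and locally bounded, and therefore equals $c\tau$ for some $c$. ∎

**Proposition 4.4.** *Almost surely, every limit centered at $(t_n,z(t_n))$ is a front.*

*Proof.* Fix an outcome for which Lemma 4.1 and Proposition 4.2 hold. Take $w_0$ and $v_0$ from Lemma A.6. Fix $\eta\in(0,w_0)$ with $u_0\pm\eta\in(0,1)$. For integers $n$, set
$$y^+(n)=y_n(u_0-\eta),\qquad y^-(n)=y_n(u_0+\eta),\qquad\Delta(n)=y^+(n)-y^-(n)\ge0 .$$
We repeatedly use the fact that $U(t,\pm\infty)$ solve $\dot u=f(u)$ for any solution $U$ (Lemma A.2).

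*Step 1.* The increments $y^+(n+1)-y^+(n)$ are bounded above. Otherwise some limit centered at $(n_j,y^+(n_j))$ would satisfy
$$U(0,\infty)\le u_0-\eta\le U(1,\infty),$$
which is impossible because $f<0$ on $(0,u_0)$. Likewise the increments of $y^-$ are bounded below. So $\Delta(n+1)\le\Delta(n)+C_1$ for some finite $C_1\ge0$.

*Step 2.* We claim that there is an integer $n_0$ with the following property. If $n\ge n_0$ and $\Delta(n)\ge n_0$, then $\Delta(n+T)\le\Delta(n)-1$ for some $T\in\{1,\dots,n_0\}$.

If not, there are $n_j\to\infty$ with $\Delta(n_j)\to\infty$ and
$$\Delta(n_j+T)>\Delta(n_j)-1\qquad(1\le T\le j).\tag{4.1}$$
Along a common subsequence, take limits $U^\pm$ centered at $(n_j,y^\pm(n_j))$. They satisfy $U^\pm(0,0)=u_0\mp\eta$.

Suppose $U^+(0,-\infty)>u_0$. For a large integer $T$ we then have $U^+(T,-\infty)>u_0+\eta$ and $U^+(T,\infty)<u_0-\eta$. So $\Delta(n_j+T)$ stays bounded as $j\to\infty$, contrary to (4.1). The case $U^-(0,\infty)<u_0$ is excluded in the same way.

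In the remaining case $U^+(0,\cdot)\le u_0\le U^-(0,\cdot)$. By Lemma A.6, for a large integer $T$,
$$U^-(T,v_0T+1)>u_0+\eta,\qquad U^+(T,v_0T-1)<u_0-\eta .$$
For large $j$ this gives $y^-(n_j+T)\ge y^-(n_j)+v_0T+1$ and $y^+(n_j+T)\le y^+(n_j)+v_0T-1$. Again (4.1) fails, and the claim is proved.

*Step 3.* Starting at $n_0$, advance time by the $T$ of Step 2 when $\Delta\ge n_0$, and by $1$ otherwise. Along these times $\Delta\le\max\{\Delta(n_0),n_0+C_1\}$, and their spacings are at most $n_0$. By Step 1, $\Delta$ is bounded. Consequently the increments of $y^\pm$ are bounded in both directions.

Every limit centered at $(n_j,y^+(n_j))$ therefore satisfies
$$U(k,\infty)\le u_0-\eta,\qquad U(k,-\infty)\ge u_0+\eta\qquad(k\in\mathbb Z).$$
A solution of $\dot u=f(u)$ with values in $(0,1)$ tends to $u_0$ as $t\to-\infty$. Hence $U(\cdot,\infty)\equiv0$ and $U(\cdot,-\infty)\equiv1$.

It follows that $y_t(u)-y^+(\lfloor t\rfloor)$ is bounded as $t\to\infty$, for every $u\in(0,1)$. Indeed, along a divergent sequence we would obtain such a limit with $U(s,\infty)\ge u$ or $U(s,-\infty)\le u$ for some $s\in[0,1]$.

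Thus $y_t(u)-z(t)$ is bounded for each $u$, and $z$ has bounded increments over unit times. These bounds pass to any limit centered at $(t_n,z(t_n))$ and make it a front. ∎

*Proof of Theorem 2.1.* Proposition 4.4 shows that a front exists. By Proposition 4.3 it determines a unique, deterministic pair $(c,\varphi)$ with $\varphi(0)=1/2$. Every decreasing traveling wave from $1$ to $0$ is a front, which gives the uniqueness statement.

Every limit centered at $(t_n,z(t_n))$ equals $\varphi(x-ct)$. Hence $U_t(z(t)+\cdot)\to\varphi$ locally uniformly, and by monotonicity uniformly. Since $\varphi'<0$, we also have $\sup_{0\le s\le1}|z(t+s)-z(t)-cs|\to0$. So for each $\eta>0$,
$$|z(t)-z(s)-c(t-s)|\le\eta\,(1+t-s)\tag{4.2}$$
for all sufficiently large $s$ and all $t\ge s$. In particular $z(t)/t\to c$. ∎

### 4.4. The proof of Theorem 2.2

*Upper bounds.* Fix $p>0$, and put $\pi_k=X_{(k)}^p/Z_p$. Decompose
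$$\Xi_p(t):=\int_0^t\frac{dZ_p(s)}{Z_p(s-)}=\int_0^tD_p\,ds+M_p(t).$$
The martingale $M_p$ has bounded jumps, and its variance rate is at most $C\sum_k\pi_k^2\le C\pi_1$. In particular $M_p(t)=o(t)$.

Apart from mergers, the company of rank $k$ contributes $\pi_k(\kappa(p)+O(k/N))$ to $D_p$. For mergers of ranks $j<k$, use $m_{Njk}\le C/N$ and
$$(X_{(j)}+X_{(k)})^p\le(1+\eta)X_{(j)}^p+C_\eta X_{(k)}^p .$$
For all $\eta,\delta\in(0,1)$, and with a larger $C_\eta$, this gives
$$D_p\le\kappa(p)+C\eta+C_\eta\sum_k\frac kN\,\pi_k\le\kappa(p)+C\eta+C_\eta\Big(\delta+\frac{Ne^{p\,y_t(\delta)}}{Z_p}\Big).$$
Put $b(t)=\log N(t)+pz(t)$, and recall that $y_t(\delta)-z(t)\to\varphi^{-1}(\delta)$. For every $\eta>0$ there are therefore $K$ and a finite random $T_0$ such that, for $t\ge T_0$,
$$\log Z_p(t)\ge b(t)+K\quad\Longrightarrow\quad D_p(t)\le\kappa(p)+\eta .$$

By Itô's formula, increments of $\log Z_p$ are at most those of $\Xi_p$. Given $t>T_0$, let $s$ be the supremum of the times in $[T_0,t]$ at which $\log Z_p\le b+K$. Take $s=T_0$ if there is no such time. Upward jumps of $\log Z_p$ are bounded, and so are the jumps of $b$ at large times. Hence
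$$\log Z_p(t)\le b(s)+K'+(\kappa(p)+\eta)(t-s)+M_p(t)-M_p(s),\tag{4.3}$$
with $K'$ finite and independent of $t$.

Since $b(s)/s\to r+cp$, we get $\limsup t^{-1}\log Z_p\le\Lambda(p)$. The quantity $Z_p^{1/p}$ decreases in $p$ and is at least $X_{(1)}$. Therefore
$$\limsup t^{-1}\log Z_p\le F(p),\qquad\limsup Y_{(1)}(t)/t\le v_* .$$

*The case $p\le\alpha$.* We have $Z_p\ge\frac12Ne^{pz}$, which gives the matching lower bound $r+cp$.

If $p<\alpha$, then $r+cp>pv_*$. So $\pi_1$ decays exponentially and $M_p$ converges. Also $\kappa(p)<r+cp$. With $\eta$ small, (4.2), (4.3) and Lemma 4.1 then show that $\log Z_p-b$ is bounded above.

Apply this with an exponent in $(p,\alpha)$ to obtain uniform integrability. With Theorem 2.1, this gives
$$e^{p(y_t(\cdot)-z(t))}\to e^{p\varphi^{-1}}\quad\text{in }L^1(0,1),\qquad0\le p<\alpha.\tag{4.4}$$
In particular $\limsup_{x\to\infty}x^{-1}\log\varphi(x)\le-\alpha$.

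The remaining lower bounds come from the next proposition. By convexity, $\kappa'(p)>c$ for $p\ge\alpha$.

**Proposition 4.5.** *Let $p\ge\alpha$, $v=\kappa'(p)$ and $I=pv-\kappa(p)$. Let $\eta,h>0$ satisfy $(I+\eta)h<r$. There is $c_0>0$ such that almost surely, for all large integers $n$ and all $t\in[n,(1+h)n]$,*
$$\#\{i:Y_i(t)>z(n)+v(t-n)\}\ge c_0N(n)\,e^{-(I+\eta)(t-n)} .$$

*Proof.* Define a measure $\nu$ on $[-L,0]$ by
$$\int\phi\,d\nu=\beta(0)\sum_l\mathbf E[\xi_l^p\,\phi(\log\xi_l)].$$
Write $|\nu|$ for its mass and $\bar\nu=\int s\,\nu(ds)$. Then $v=2a(0)p+g(0)+\bar\nu$.

Take $R$ and $\epsilon$ from Lemma A.5 for $a(0)$, $\nu$ and $\eta/2$, and put $\psi(y)=e^{py}\chi_R(y)$. Let $\delta>0$ be small. Choose $K>R$ with $\varphi(K-R-1+\log\delta)<\delta$, and set
$$x_n(t)=z(n)+K+v(t-n),\qquad S(t)=\sum_i\psi\big(Y_i(t)-x_n(t)\big).$$
Call a company *leading* if $Y_i(t)-x_n(t)>-R+\log\delta$. Let $\tau_n$ be the first time after $n$ at which more than $\delta N(t)$ companies are leading.

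By (4.2) and $v>c$, we have $z(t)\le z(n)+v(t-n)+1$ for large $n$ and all $t\ge n$. Theorem 2.1 then shows that $\tau_n=\infty$ for all large $n$.

We bound the drift of $e^{-\theta S}$ before $\tau_n$, for a small constant $\theta>0$. Suppose a jump of $S$ satisfies $\Delta\ge\Delta_1-\Delta_2$, with a bounded gain $\Delta_1\ge0$ and a bounded loss $\Delta_2\ge0$. Then
$$(1-e^{-\theta\Delta})/\theta\ge(1-\delta)\Delta_1-(1+\delta)\Delta_2 .$$
Also $\theta a_{Nk}\psi'^2\le\delta\psi$, because $\psi$ is nonnegative, $C^2$ and compactly supported. Both bounds hold for all $\theta\le\theta_0$, for some $\theta_0>0$. So the drift of $e^{-\theta S}$ is at most $-\theta e^{-\theta S}\mathcal D$. Here $\mathcal D$ is the drift of $S$, with gains and losses modified by these factors, minus $\delta S$.

Consider the contribution to $\mathcal D$ of a company at relative position $y=Y_i-x_n(t)$. If $y\le-R$, it is nonnegative. If $y>-R$, the company is leading, so its coefficients are within $C\delta$ of their values at $u=0$.

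Such a company merges with another leading company at rate at most $C\delta$, and we charge it the loss $\psi(y)$ when this happens. It merges with a non-leading company at rate at most $C$. That merger moves it up by at most $\delta$, which by (A.3) loses at most $\delta e^{py}(|\chi_R'|+\chi_R)(y)$. For $\delta$ small, its total contribution is thus at least
$$e^{py}\Big[a_{Nk}\chi_R''-\bar\nu\chi_R'-C\delta|\chi_R'|+(1-\epsilon)\int\chi_R(y+s)\,\nu(ds)+\big(\kappa(p)-|\nu|-pv-C\delta\big)\chi_R\Big].$$
By Lemma A.5, this is at least $-(I+\eta)\psi(y)$ once $\delta$ is small enough. Hence $\mathcal D\ge-(I+\eta)S$.

Choose $\vartheta$ with $\max\{0,(I+\eta)h\}<\vartheta<r$, and put $\theta(t)=e^{-\vartheta n+(I+\eta)(t-n)}$. For large $n$ we have $\theta(t)\le\theta_0$ on $[n,(1+h)n]$. On this interval, $e^{-\theta(t)S(t)}$ stopped at $\tau_n$ is a supermartingale.

By the maximal inequality, $\theta(t)S(t)$ falls to $\frac12\theta(n)S(n)$ before $\tau_n$ with conditional probability at most $e^{-\theta(n)S(n)/2}$, given the past at time $n$. By Theorem 2.1, $S(n)/N(n)$ has a positive deterministic limit. So $\theta(n)S(n)$ grows exponentially. The conditional Borel–Cantelli lemma gives
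$$S(t)\ge\tfrac12S(n)\,e^{-(I+\eta)(t-n)}\qquad(n\le t\le(1+h)n)$$
for all large $n$. Finally, $\psi$ is bounded, and every company counted in $S(t)$ lies above $z(n)+v(t-n)$. ∎

*Lower bounds.* We apply the proposition with $n=\lceil t/(1+h)\rceil$.

Suppose first that $p_*>\alpha$, and let $p\in(\alpha,p_*)$. Then $I<0$, so every $h$ is allowed when $\eta$ is small. We obtain
$$\liminf\frac{\log Z_p}t\ge\frac{r+cp+h(\kappa(p)-\eta)}{1+h},\qquad\liminf\frac{Y_{(1)}}t\ge\frac{c+h\kappa'(p)}{1+h}.$$
Letting $h\to\infty$ and $\eta\to0$ gives the bounds $\kappa(p)$ and $\kappa'(p)$. As $p\uparrow p_*$, the second tends to $\kappa'(p_*)=v_*$.

Suppose next that $p_*=\alpha$, and take $p=\alpha$. Then $I\ge0$ and $r+I=\alpha(v-c)$. Let $h\uparrow r/(I+\eta)$ and then $\eta\to0$. We obtain
$$\liminf\frac{Y_{(1)}}t\ge c+(v-c)\frac r{r+I}=c+\frac r\alpha=v_* .$$

In both cases, $Z_p\ge X_{(1)}^p$ gives the lower bound for $p\ge p_*$.

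Finally, take $p=\alpha$ and $t=n+T$ with $T$ fixed. Divide the inequality of the proposition by $N(n+T)$ and let $n\to\infty$. This gives
$$\varphi((v-c)T)\ge c_0e^{-(r+I+\eta)T}=c_0e^{-\alpha(v-c)T-\eta T}.$$
Hence $\liminf_{x\to\infty}x^{-1}\log\varphi(x)\ge-\alpha$. ∎

### 4.5. The proof of Theorem 2.3

Part (a) follows from Theorem 2.2, since $\mu_{(1)}=X_{(1)}/Z_1$ and $\Lambda(1)>v_*$.

For $\alpha>1$, part (c) follows from (4.4). Now let $\alpha<1$. The companies of rank greater than $uN$ have total capitalization at most $Ne^{y_t(u)}=e^{(r+c+o(1))t}$. On the other hand $F(1)>r+c$. Indeed, $F(1)=\kappa(1)$ if $p_*\ge1$, and $F(1)=v_*\ge c+r/p_*$ if $p_*<1$. This proves (c).

Now let $p_*<1$, so that $\alpha<1$ and $F(1)=v_*<\kappa(1)$. Splits and mergers do not change $Z_1$. By (c), $D_1\to\kappa(1)$, and so $\Xi_1(t)/t\to\kappa(1)$. Itô's formula gives
$$\log\frac{Z_1(t)}{Z_1(0)}=\Xi_1(t)-\int_0^t\sum_ka_{Nk}\mu_{(k)}^2\,ds+\sum_{s\le t}\big(\log(1+\Delta\Xi_1)-\Delta\Xi_1\big).\tag{4.5}$$
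The jumps of $\Xi_1$ are $\pm\mu_{(k)}$. The sum of their squares has compensator at most $\int\sum_k(\lambda_{Nk}+\gamma_{Nk})\mu_{(k)}^2\,ds$.

If $\mu_{(1)}\to0$, or if $\int_0^\infty\sum_i\mu_i^2\,ds<\infty$, the jumps tend to zero and the last two terms of (4.5) are $o(t)$. That would give $F(1)=\kappa(1)$. So both events have probability zero.

Suppose $\lambda(0)=\gamma(0)=0$. Since $k\mu_{(k)}\le1$, the compensator is at most $C\int ds/N<\infty$, and the last sum in (4.5) converges. For the same reason $\sum_ka_{Nk}\mu_{(k)}^2=a(0)\sum_i\mu_i^2+O(1/N)$. Dividing (4.5) by $t$ gives the stated time average.

It remains to improve $\limsup\mu_{(1)}>0$ to $\limsup\mu_{(1)}=1$. Fix $\delta\in(0,1/2)$, and start from any configuration with $\mu_{(1)}\ge\delta$. Tag the largest company. Use Girsanov's theorem to add a drift $K$ to its log-capitalization, up to time $\tau$ or its first event. The density has second moment at most $e^{CK^2\tau}$.

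Take $\tau$ small, depending only on the coefficients. Under the new measure, each of the following has probability at least $3/4$, with $C$ independent of $K$ and of the configuration.

- The tagged company takes part in no event before $\tau$.
- Until its first event or $\tau$, the total capitalization of the others grows by a factor of at most $C$. This follows from the supermartingale maximal inequality.
- On the same interval, the martingale part of its log-capitalization stays above $-C$.

For $K$ large in terms of $\delta$, these three events together force $\mu_{(1)}(\tau)\ge1-\delta$. By the Cauchy–Schwarz inequality, this has probability at least $e^{-CK^2\tau}/16$ under the original measure.

By the strong Markov property and the conditional Borel–Cantelli lemma, $\limsup\mu_{(1)}>\delta$ implies $\limsup\mu_{(1)}\ge1-\delta$ almost surely. Letting $\delta\downarrow0$ completes the proof. ∎

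### 4.6. The proof of Theorem 2.4

(a) Given $\mathcal E$, the number of companies is bounded on $[0,T]$. The Girsanov kernel that replaces $g$ by $-a$ is therefore conditionally bounded. Its stochastic exponential has conditional mean one, and defines an equivalent measure $\mathbf Q$.

Under $\mathbf Q$, and given $\mathcal E$, each $V^\pi$ is the stochastic exponential of a Brownian integral with bounded integrand. So $\mathbf E^{\mathbf Q}V^\pi(T)=1$ for every portfolio. This excludes relative arbitrage.

(b) Let $\pi_k$ be the weight that $\pi^{(p)}$ gives to rank $k$. Then
$$\log V^{\pi^{(p)}}(t)=\int_0^t\sum_k\big(\pi_k(g+a)_{Nk}-\pi_k^2a_{Nk}\big)\,ds+o(t).$$
For $p<p_*$ we have $\pi_1\to0$, by Theorem 2.2 and Lemma 4.1. If $p<\alpha$, apply (4.4). If $\alpha<p<p_*$, then $F(p)>r+cp$. So for every $u>0$, the total weight of the ranks $k>uN$ tends to zero.

(c) Let $g+a\equiv b_0$. For a fully invested $\pi$, the process $e^{-b_0t}V^\pi(t)$ is the stochastic exponential of a continuous local martingale. Its quadratic variation is comparable to $\int\sum_i\pi_i^2\,ds$. So $e^{-b_0t}V^\pi(t)$ has a finite limit, which is positive exactly when this integral converges.

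The integral converges for $\pi^{(0)}$, by Lemma 4.1. For $\mu$ it converges if $p_*>1$ and diverges if $p_*<1$, by Theorem 2.3. ∎

### 4.7. Some open questions

(I) The critical case $p_*=1$ is not settled here.

(II) If $\alpha<1$ and $\beta(0)=\lambda(0)=\gamma(0)=0$, the limit in Theorem 2.3(b) equals $1-\alpha$. This is the mean sum of squares under the Poisson–Dirichlet law with parameters $(\alpha,0)$. Do the ranked weights converge to that law?

(III) Our proofs use both $r>0$ and bistability. What holds when $f$ has several stable interior zeros?

(IV) When $p_*<1$, how does the regulator of [17] change the growth rate $v_*$?

## Appendix: Comparison lemmas

**Lemma A.1.** *Let $U,V$ be profiles.*

*(a) $|J_s[U](x)|+J_m[U](x)\le C\,(U(x-L)-U(x+L))$.*

*(b) If $U\le V$, then $J[V]-J[U]\ge-C(V-U)$.*

*(c) If $q\ge0$ and $U\le V+q$, with equality at $x$, then*
$$J[U](x)-J[V](x)\le f(V(x)+q)-f(V(x))+Cq\,(V(x-L)-V(x+L)).$$

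*(d) $\|J[U]-J[V]\|_\infty\le C\|U-V\|_\infty$.*

*Proof.* Let $\Gamma_U$ be the set of $(u,u')\in[U(x),1]^2$ with $y_U(u)\oplus y_U(u')>x$. On $\Gamma_U$, the larger of the two quantiles lies in $(x-\log2,x]$. So $\Gamma_U$ has area at most $2(U(x-L)-U(x))$. Since $B$ is Lipschitz, (a) follows.

If $U\le V$, then $y_U\le y_V$, and $\Gamma_U\setminus\Gamma_V$ has area at most $2(V(x)-U(x))$. Since $B$ is nondecreasing, (b) follows.

If $U\le V+q$, then $y_U(u+q)\le y_V(u)$. Under the hypothesis of (c), this gives $\Gamma_U\subset\Gamma_V+(q,q)$. As $m$ is Lipschitz, $J_m[U](x)\le J_m[V](x)+Cq\,|\Gamma_V|$. For $x'=x-\log\xi_l\in[x,x+L]$, the corresponding term of $J_s[U]-J_s[V]$ is at most
$$\int_0^q\big(\beta(V(x')+s)-\beta(V(x)+s)\big)\,ds\le Cq\,(V(x)-V(x+L)).$$
This proves (c).

For (d), let $q=\|U-V\|_\infty$. The inclusion $\Gamma_U\subset\Gamma_V+(q,q)$ then holds up to a set of area $4q$, and likewise with $U,V$ exchanged. The other terms of $J$ are clearly Lipschitz. ∎

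**Lemma A.2.** *Every solution is classical. The derivatives $U_t,U_x,U_{xx}$ are bounded and uniformly Hölder continuous, with constants depending only on the coefficients. The limits $U(t,\pm\infty)$ solve $\dot u=f(u)$.*

*Proof.* Mollify in $x$, and denote mollification by a superscript $\epsilon$. Because $U$ is monotone,
$$\partial_xA(U)^\epsilon=a_\epsilon\,\partial_xU^\epsilon,\qquad\partial_xG(U)^\epsilon=g_\epsilon\,\partial_xU^\epsilon,$$
with $\min a\le a_\epsilon\le\max a$ and $|g_\epsilon|\le\max|g|$. So $U^\epsilon$ is a bounded weak solution of a linear, uniformly parabolic equation in divergence form, with bounded coefficients and source.

The interior energy and De Giorgi–Nash estimates [18, Chapter III] hold uniformly in $\epsilon$. Hence $U_x\in L^2_{\rm loc}$, and $U$ is uniformly Hölder continuous. By Lemma A.1(d) and translation invariance, so is $J[U]$.

Now (3.2) is a linear equation in divergence form with Hölder coefficients and source. Interior gradient estimates give a uniform Hölder bound for $U_x$. The equation can then be written as
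$$U_t=a(U)U_{xx}+a'(U)U_x^2-g(U)U_x+J[U],\tag{A.1}$$
and the interior Schauder estimates give the remaining bounds [18, Chapters III–IV].

By interpolation, $U_x$ and $U_{xx}$ are small wherever $U(t,\cdot)$ has small oscillation on a unit interval. Integrate (A.1) in time and let $x\to\pm\infty$. With Lemma A.1(a), this gives the last claim. ∎

**Lemma A.3.** *For each $R$ there is $c_R>0$ with the following property. If two solutions satisfy $D=V-U\ge0$ on $[t-1,t]\times\mathbb R$, then*
$$D(t,x)\ge c_R\int_{x-R}^{x+R}D(t-1,y)\,dy .$$

*Proof.* By Lemmas A.1(b) and A.2,
$$D_t\ge\partial_x\big(a(V)D_x+kD\big)-CD,$$
where $k=\big[(a(V)-a(U))U_x-G(V)+G(U)\big]/D$ is bounded. We set $k=0$ where $D=0$.

By Aronson's theorem [1], the fundamental solution of the corresponding equation, at time lag one, is at least $C^{-1}e^{-C|x-y|^2}$. The constant depends only on the ellipticity and on the bounds for the coefficients. Duhamel's formula gives the claim. ∎

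Let $V$ be a front. Since $V_t$ is bounded, $z_V$ has bounded increments over unit times. Apply Lemma A.3 to $V$ and $V(\cdot,\cdot-h)$, divide by $h$, and let $h\downarrow0$. This gives, for every $R$,
$$\inf\{-V_x(t,x):\ t\in\mathbb R,\ |x-z_V(t)|\le R\}>0.\tag{A.2}$$

**Lemma A.4.** *For each front $V$ there are $q_*,\rho,K>0$ with the following property. Let $U$ be a front and $0\le q\le q_*$. If $U(t_0,x)\le V(t_0,x-s)+q$ for all $x$, then*
$$U(t,x)\le V(t,x-s-Kq)+qe^{-\rho(t-t_0)}\qquad(t\ge t_0,\ x\in\mathbb R).$$

*Proof.* Choose $\rho,\delta>0$ with $f'\le-3\rho$ on $[0,2\delta]\cup[1-2\delta,1]$, and let $q_*=\delta/2$. We may assume $t_0=s=0$. For $\tilde q\in(q,\delta)$, put
$$q(t)=\tilde qe^{-\rho t},\qquad s(t)=K\tilde q\,(1-e^{-\rho t}).$$
The function $U(t,x)-V(t,x-s(t))-q(t)$ is negative at $t=0$. It tends to $-q(t)$ as $|x|\to\infty$, locally uniformly in $t$.

Suppose it has a zero, and consider one at the earliest possible time. Evaluate $V$ at $(t,\tilde x)$, where $\tilde x=x-s(t)$. At this point
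$$U_x=V_x,\qquad U_{xx}\le V_{xx},\qquad U_t\ge V_t+K\rho\,q(t)|V_x|-\rho\,q(t).$$
By (A.1) and Lemma A.1(c),
$$K\rho|V_x|-\rho\le\frac{f(V+q(t))-f(V)}{q(t)}+C\big(|V_x|+|V_{xx}|+V(t,\tilde x-L)-V(t,\tilde x+L)\big).$$
For $R$ large and $|\tilde x-z_V(t)|\ge R$, the right side is at most $-2\rho$, a contradiction. For $|\tilde x-z_V(t)|\le R$, the right side is bounded, and (A.2) gives a contradiction if $K$ is large.

So there is no zero. Let $\tilde q\downarrow q$. ∎

Let $\chi(y)=\big((1-y^2)^+\big)^3$ and $\chi_R(y)=\chi(y/R)$. The function $\chi$ is $C^2$, satisfies $|\chi''|\le6$, and is convex on each component of $\{|y|\ge5^{-1/2}\}$. It is at least $27/64$ on $[-1/2,1/2]$. Also $\chi''\ge|\chi'|$ for $|y|\ge3/4$. Consequently, for all $y$ and all $|h|\le1/20$,
$$\chi(y+h)\ge\chi(y)+h\chi'(y)-8h^2\chi(y),\qquad\chi''\ge|\chi'|-C\chi.\tag{A.3}$$

**Lemma A.5.** *Let $a_0,\eta>0$. Let $\nu$ be a finite measure on $[-L,L]$, with mass $|\nu|$ and $\bar\nu=\int s\,\nu(ds)$. There are $R\ge20L$ and $\epsilon>0$ such that, whenever $|\tilde a-a_0|\le\epsilon$,*
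$$\tilde a\chi_R''-\bar\nu\chi_R'-\epsilon|\chi_R'|+(1-\epsilon)\int\chi_R(\cdot+s)\,\nu(ds)\ge(|\nu|-\eta)\chi_R .$$

*Proof.* By (A.3), for $\epsilon\le\min(1,a_0/2)$ the left side is at least
$$\Big(\frac{a_0}{2R}-\epsilon(1+|\bar\nu|)\Big)|\chi_R'|+\Big((1-\epsilon)|\nu|-\frac{C'}{R^2}\Big)\chi_R,$$
where $C'$ depends only on $a_0$, $|\nu|$ and $L$. Choose $R$ large and then $\epsilon$ small. ∎

**Lemma A.6.** *There are $w_0>0$ and $v_0\in\mathbb R$ with the following property. Let $U$ be a solution with $U(0,\cdot)\not\equiv u_0$, and let $y\in\mathbb R$.*

*(a) If $U(0,\cdot)\ge u_0$, then $\liminf_{t\to\infty}U(t,v_0t+y)\ge u_0+w_0$.*

*(b) If $U(0,\cdot)\le u_0$, then $\limsup_{t\to\infty}U(t,v_0t+y)\le u_0-w_0$.*

*Proof.* Let $\nu$ be $\beta(u_0)$ times the sum of the laws of $-\log\xi_1$ and $-\log\xi_2$. Put $v_0=g(u_0)-\bar\nu$. Take $R,\epsilon$ from Lemma A.5 with $a_0=a(u_0)$ and $\eta=f'(u_0)/4$. The constant $w_0$ will be small.

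Put $D=U-u_0$ in case (a) and $D=u_0-U$ in case (b). The equation for $U(t,\pm\infty)$ shows that $D\ge0$ for $t\ge0$. The constant $u_0$ is a solution, so Lemma A.3 gives $D>0$ for $t\ge1$.

Let $w$ solve $\dot w=\frac12f'(u_0)\,w\,(1-w/w_0)$. Choose $w(1)\in(0,w_0)$ so small that
$$D(t,x)>w(t)\,\chi_R(x-v_0t-y)$$
holds at $t=1$ for all $x$. We claim that this inequality persists.

Otherwise there is a first point of contact, and $\chi_R>0$ there. At that point
$$D=w\chi_R,\qquad D_x=w\chi_R',\qquad D_{xx}\ge w\chi_R'',\qquad D_t\le\dot w\chi_R-v_0w\chi_R' .$$
In case (a), the term $J_m\ge0$ can be dropped from (A.1). In case (b), both quantiles of a pair in $\Gamma_U$ must exceed $-\infty$. So both ranks lie in $[U(x),u_0]$, and $J_m\le CD^2\le Cw^2\chi_R$.

In $J_s$, use the monotonicity of $B$ to replace $D$ at the shifted points by its lower bound $w\chi_R$. Then expand the coefficients in (A.1) at $u_0$. In both cases, for $w_0$ small, we obtain
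$$\frac{\dot w}w\chi_R\ge a(U)\chi_R''-\bar\nu\chi_R'-Cw|\chi_R'|+(1-\epsilon)\int\chi_R(\cdot+s)\,\nu(ds)+\big(f'(u_0)-|\nu|-Cw\big)\chi_R .$$
By Lemma A.5, the right side exceeds $\frac12f'(u_0)\chi_R$ if $w_0$ is small enough. This contradicts the equation for $w$, and proves the claim. Since $w(t)\to w_0$ and $\chi_R(0)=1$, the lemma follows. ∎
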